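# Submultiplicative spectra characterize regular $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Grunenfelder, Košir, Omladič and Radjavi asserts that all representations of all subgroups of a finite metabelian $p$-group have submultiplicative spectra if and only if the group is V-regular. We give a short elementary proof that an *arbitrary* finite $p$-group has this spectral property if and only if it is *regular*. This proves the "if" part of their theorem under weaker hypotheses. The "only if" part is false as stated for every odd $p$. We give counterexamples, prove the corrected theorem in full, and answer two questions from their paper.

## 1. Introduction

Groups are finite. Representations are finite-dimensional over an algebraically closed field of characteristic $0$. Given a representation, $\sigma(x)$ denotes the set of eigenvalues of $x$. The representation has *property $(s)$* if

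$$\sigma(xy)\subseteq\sigma(x)\sigma(y)\qquad\text{for all }x,y.$$

A group has *property $(\hat s)$* if every irreducible representation of every subgroup has $(s)$. By Maschke's theorem, the word "irreducible" may be omitted. The property passes to subgroups and quotients.

Write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Let $G=\gamma_1(G)\ge\gamma_2(G)=G'\ge\cdots$ be the lower central series, and put $\mho(H)=\langle h^p:h\in H\rangle$. Following P. Hall, a $p$-group $G$ is *regular* if

$$(xy)^p\in x^py^p\,\mho(\langle x,y\rangle')\qquad\text{for all }x,y\in G.$$

Regularity also passes to subgroups and quotients. The group is *V-regular* if all its finite direct powers are regular.

### Previous results

Property $(s)$ was introduced by Lambrou, Longstaff and Radjavi [LLR], and $(\hat s)$ by Kramar; see [MMY] for the history. The strongest results on $(\hat s)$ that I know are those of [GKOR]. That paper shows that a $p$-group with $(\hat s)$ is regular, using Mann's theory of power structure, and that groups of exponent $p$ have $(\hat s)$.

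Its main theorem, Theorem 6.7, asserts that the following are equivalent for a metabelian $p$-group $G$.

1. $G$ has $(\hat s)$.
2. $G$ is V-regular.
3. Every two-generator subgroup of $G$ has class at most $p-1$.
4. The variety of $G$ is generated by a finite group of exponent $p$ and a finite group of class at most $p-1$.
5. $G$ satisfies the Engel law $[x,{}_{p-1}\,y]=1$.
6. The variety of $G$ does not contain $C_p\wr C_p$.

The equivalence of (2)–(6) is quoted there from Weichsel [W] and Groves. The main work is (3)⇒(1). It uses Weichsel's description of metabelian varieties by "basic" groups, followed by calculations with monomial matrices and difference equations. I know of no later proof or correction.

The authors also ask whether every V-regular $p$-group has $(\hat s)$, and whether $(\hat s)$ is equivalent to the property $(\tilde s)$ that all irreducible representations of $G$ itself have $(s)$.

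### What is new

**Theorem A.** *For any finite $p$-group $G$, the following are equivalent.*

- **(a)** *$G$ has $(\hat s)$.*
- **(b)** *$G$ is regular.*
- **(c)** *For all $x,y\in G$ there are $g,h\in\langle x,y\rangle$ with $(xy)^p=(x^g)^p(y^h)^p$.*

**Theorem B** (the theorem of [GKOR], corrected). *Let $G\ne1$ be a finite $p$-group, and consider the condition*

> (1′) *Every finite direct power of $G$ has $(\hat s)$.*

*Then (1′) and (2) are equivalent. If $G$ is metabelian, then (1′), (2), (3), (4), (5), (6) are all equivalent, and each implies (1).*

**Proposition C.** *For every odd $p$ there is a metacyclic $p$-group that satisfies (1) but none of (2)–(6). Some direct power of it has $(\tilde s)$ but not $(\hat s)$.*

So the original statement cannot be proved as printed: the implications from (1) to the other conditions are false for odd $p$. All its other implications are proved here. For $p=2$ the original statement follows from Theorems A and B, since regular $2$-groups are abelian [H, III.10.3(a)]. The answers to the two questions are yes and no, respectively.

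The proof of Theorem A in Section 2 replaces all the arguments about spectra in the proof of [GKOR, Theorem 6.7]. It needs no varieties, matrix calculations or structure theory of regular groups. Besides the theorems of Maschke and Schur, it uses two textbook facts.

- Every irreducible representation of a $p$-group is induced from a one-dimensional representation of a subgroup [Ser, Theorem 16].
- For $i\ge2$, commutation induces a bimultiplicative map $G/G'\times\gamma_{i-1}/\gamma_i\to\gamma_i/\gamma_{i+1}$ whose values generate the target [H, III.2].

Section 3 gives the counterexamples. Section 4 reproves the classical equivalence of (2)–(6). A reader willing to quote that equivalence, as [GKOR] does, can skip Section 4.

## 2. Proof of Theorem A

Write $\gamma_i=\gamma_i(G)$ and $N_i=\mho(\gamma_i)$.

**Lemma 1.** *Let $G$ be regular and $i\ge1$. Then*

$$(au)^p\equiv a^pu^p\pmod{N_{i+1}}\qquad(a\in G,\ u\in\gamma_i).\tag{$*$}$$

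*The map $u\mapsto u^p$ induces a surjective homomorphism $\gamma_i/\gamma_{i+1}\to N_i/N_{i+1}$, and $N_i/N_{i+1}$ is central in $G/N_{i+1}$.*

*Proof.* Since $\langle a,u\rangle'\le\gamma_{i+1}$, regularity gives $(*)$. Taking $a\in\gamma_i$ shows that $u\mapsto u^pN_{i+1}$ is a homomorphism on $\gamma_i$. It kills $\gamma_{i+1}$, and its image contains the generators of $N_i/N_{i+1}$. It commutes with conjugation by $G$, which is trivial on $\gamma_i/\gamma_{i+1}$. ∎

### (b) ⇒ (c)

We may assume $G=\langle x,y\rangle$. We show that for each $i\ge2$ there are conjugates $a$ of $x$ and $b$ of $y$ with

$$(xy)^p\equiv a^pb^p\pmod{N_i}.$$

This suffices, since $N_i=1$ for large $i$. The case $i=2$ is the definition of regularity.

Given such $a,b$ for some $i$, Lemma 1 provides $u\in\gamma_i$ with $(xy)^p\equiv a^pb^pu^p\pmod{N_{i+1}}$. Since $a,b$ generate $G$ modulo $G'$, bimultiplicativity gives $g,h\in\gamma_{i-1}$ with $u\equiv[a,g][b,h]\pmod{\gamma_{i+1}}$. By Lemma 1, modulo $N_{i+1}$ we have

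$$(a^g)^p(b^h)^p=(a[a,g])^p\,(b[b,h])^p\equiv a^p[a,g]^p\,b^p[b,h]^p\equiv a^pb^pu^p\equiv(xy)^p.$$

So $a^g$ and $b^h$ serve for $i+1$.

### (c) ⇒ (a)

Condition (c) passes to subgroups, so by induction on $|G|$ every proper subgroup has $(\hat s)$. It remains to prove $\sigma(xy)\subseteq\sigma(x)\sigma(y)$ when $G=\langle x,y\rangle$ and the representation $V$ is irreducible. We may assume $\dim V>1$.

Then $V$ is induced from a proper subgroup, and hence from a maximal subgroup $M$, which is normal of index $p$. One of $x,y$, call it $t$, lies outside $M$. Thus

$$V=U\oplus tU\oplus\cdots\oplus t^{p-1}U$$

for an $M$-submodule $U$. If $\omega^p=1$, the operator $D$ acting as $\omega^j$ on $t^jU$ satisfies $DtD^{-1}=\omega t$. Therefore $\sigma(t)$, and with it $\sigma(x)\sigma(y)$, is closed under multiplication by $p$-th roots of unity.

All $p$-th powers lie in $M$, and $M$ has $(\hat s)$. So (c) gives

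$$\sigma\big((xy)^p\big)=\sigma\big((x^g)^p(y^h)^p\big)\subseteq\sigma(x^p)\,\sigma(y^p).$$

Hence each $\lambda\in\sigma(xy)$ satisfies $\lambda^p=\alpha^p\beta^p$ for some $\alpha\in\sigma(x)$ and $\beta\in\sigma(y)$. Then $\lambda=\omega\alpha\beta$ with $\omega^p=1$, so $\lambda\in\sigma(x)\sigma(y)$.

### (a) ⇒ (b)

Let $G$ be an irregular $p$-group with $(\hat s)$ of least order, and let $x,y$ violate regularity. Their images still violate it in $G/\mho(G')$. So $\mho(G')=1$ and $(xy)^p\ne x^py^p$.

As $G$ is not cyclic, $x$ lies in a maximal subgroup $M$. This subgroup contains $G'$, is regular by minimality, and has $\mho(M')=1$. Hence for every $g\in G$,

$$(x^p)^g=(x[x,g])^p=x^p[x,g]^p=x^p.$$

So $x^p$ is central, and likewise $y^p$.

In any irreducible representation, $x^p$ and $y^p$ therefore act as scalars $\mu$ and $\nu$. By $(s)$, every eigenvalue of $xy$ has $p$-th power $\mu\nu$. Since $xy$ is diagonalizable, $(xy)^p$ acts as $\mu\nu$. Thus $(xy)^p$ and $x^py^p$ agree in every irreducible representation, so they are equal. This contradiction proves Theorem A. ∎

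Applying Theorem A to the direct powers of $G$ gives (1′)⇔(2). In particular, every V-regular $p$-group has $(\hat s)$.

**Origins of the ideas.** The successive approximation in (b)⇒(c) adapts the standard proof that in a nilpotent group $\langle x,y\rangle$ every element of the derived subgroup has the form $[x,g][y,h]$; see [Seg, §1.2]. The rotation invariance of the spectrum appears, for groups of exponent $p$, in [GKOR, Theorem 5.1]. The reduction in (a)⇒(b) is the usual first step in the study of minimal irregular groups, going back to Hall and Mann.

## 3. The counterexamples

*Proof of Proposition C.* Let $p$ be odd. Since $1+p$ has order $p^{p-1}$ modulo $p^p$, we can form the semidirect product

$$P=\langle a,b\mid a^{p^p}=b^{p^{p-1}}=1,\ a^b=a^{1+p}\rangle.$$

Let $H=\langle x,y\rangle\le P$. Then $H'\le\langle a\rangle$ is cyclic. So the derived subgroup of $H/\mho(H')$ has order at most $p$ and is central. In this quotient,

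$$(xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^py^p.$$

Thus $P$ is regular, and it has $(\hat s)$ by Theorem A.

On the other hand, $[a,{}_{p-1}\,b]=a^{p^{p-1}}\ne1$. So $P$ fails (3) and (5), which already contradicts the printed theorem. By the equivalence of (2)–(6), proved in Section 4, it fails all five conditions.

In particular, some power $P^n$ is irregular, and so lacks $(\hat s)$. But the irreducible representations of $P^n$ are outer tensor products of those of $P$, and $\sigma(A\otimes B)=\sigma(A)\sigma(B)$. Hence $P^n$ has $(\tilde s)$. ∎

That regularity is not preserved by direct products is due to Wielandt [H, III.10.3(c)], and $P$ is modelled on his example. For $p=3$ the failure can be checked directly. In $P$ we have

$$(ab)^3=a^3b^3,\qquad (ba)^3=b^3a^3\cdot a^{18}.$$

So $x=(a,b)$ and $y=(b,a)$ in $P\times P$ satisfy $(xy)^3=x^3y^3\,(1,a^{18})$. However, $\langle x,y\rangle'=\langle(a^3,a^{-3}),(1,a^9)\rangle$, whose cubes form the subgroup $\langle(a^9,a^{-9})\rangle$. This does not contain $(1,a^{18})$, so $P\times P$ is irregular. The group $P$, of order $3^5$, therefore also refutes the statement on $3$-groups in [GKOR, Corollary 6.8].

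**Where the error arises.** The proof of (1)⇒(2) in [GKOR] relies on Corollary 2.5 there, which says that $(\hat s)$ is preserved by direct products. The tensor product argument behind it covers representations of $G_1\times G_2$, but not those of its arbitrary subgroups. The group $P\times P$ shows that the corollary is false.

## 4. The equivalence of (2)–(6)

This section completes the proof of Theorem B without quoting Weichsel and Groves, to whom the equivalence is due. Let $G\ne1$ be a metabelian $p$-group and $\mathfrak V$ its variety. We use two more standard facts.

- A $p$-group of class less than $p$ is regular (Hall; see [H, III.10.2(a)]).
- In the variety of a finite group, the free groups of finite rank embed in finite direct powers of that group. Hence every finite member of the variety is a section of such a power [N, Chapter 1, §5].

Call a group *relatively free* on a generating set if every map from that set into the group extends to an endomorphism.

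**Lemma 2.** *Let $R$ be a regular $p$-group, relatively free on $x_1,\dots,x_r$, with $\gamma_{p+1}(R)=\mho(\gamma_p(R))=1$. Then $\mho(R)\cap\gamma_p(R)=1$.*

*Proof.* Use the notation of Lemma 1 for $R$, and let $w\in N_1\cap\gamma_p$. By that lemma, $w=x_1^{pn_1}\cdots x_r^{pn_r}v$ with $v\in N_2$. The endomorphism that fixes $x_j$ and kills the other generators kills $R'$, and so kills $w$ and $v$. Hence each $x_j^{pn_j}=1$, and $w\in N_2$.

Let $t$ be a primitive root modulo $p$, and let $\theta$ be the endomorphism with $x_j\mapsto x_j^t$ for all $j$. It acts as the $t^i$-th power map on $\gamma_i/\gamma_{i+1}$, and hence on $N_i/N_{i+1}$ by Lemma 1. In particular, $\theta(w)=w^{t^p}$.

If $w\in N_i$ with $2\le i<p$, it follows that $w^{t^p-t^i}\in N_{i+1}$. The exponent is prime to $p$, so $w\in N_{i+1}$. Therefore $w\in N_p=1$. ∎

### (3) ⇒ (5) ⇒ (6), and (2) ⇒ (6)

The first implication is clear. Write $W=C_p\wr C_p=\langle a,b\rangle$ with base group $\mathbb F_p[Y]/(Y^p)$, where $a$ is the constant polynomial $1$ and $b$ acts as multiplication by $1+Y$. Then $a$ and $b$ have order $p$, $\mho(W')=1$, and $W$ has class $p$.

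Both $[a,{}_{p-1}\,b]$ and $(ba)^p$ equal the nontrivial base element $Y^{p-1}$. So $W$ is neither $(p-1)$-Engel nor regular. Either (5) or (2) therefore excludes it from $\mathfrak V$.

### (6) ⇒ (2) and (3)

Let $H$ be free in $\mathfrak V$ on $x,y$, and put $Q=H/\mho(H')$, which is again relatively free. We claim that $\gamma_p(Q)=1$.

The group $Q'$ is an $\mathbb F_p[X,Y]$-module, where $1+X$ and $1+Y$ act as conjugation by $x$ and $y$. It is generated by $c=[x,y]$, and

$$\gamma_{k+2}(Q)=\{c^f:f\in(X,Y)^k\}.$$

Let $S$ be the space of forms of degree $p-2$. Then $f\mapsto c^f$ induces a surjection $S\to\gamma_p(Q)/\gamma_{p+1}(Q)$. Let $K$ be its kernel.

*First, $K\ne0$.* Since $W\notin\mathfrak V$, the assignment $x\mapsto a$, $y\mapsto b$ does not extend to a homomorphism $Q\to W$. So the metabelian group $\langle(x,a),(y,b)\rangle\le Q\times W$ has a nontrivial element with first coordinate $1$. That is, for some integers $m,n$ and some $f\in\mathbb F_p[X,Y]$,

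$$x^my^nc^f=1,\qquad a^mb^n[a,b]^f\ne1.$$

Killing $y$ and $x$ in turn gives $x^m=y^n=1$. As $C_p\in\mathfrak V$, it follows that $p$ divides $m$ and $n$. Thus $c^f=1$ and $[a,b]^f\ne1$.

Since $W$ has class $p$, the lowest nonzero homogeneous part of $f$ has some degree $d\le p-2$. The lowest homogeneous part of $X^{p-2-d}f$ is then a nonzero element of $K$.

*Next, $K=S$.* The endomorphisms $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(yx,y)$ send $c$ to $c^{-1}$ and $c$, respectively. They show that $K$ is stable under interchanging $X$ and $Y$, and under

$$\Delta f=f(X+Y,Y)-f(X,Y).$$

All degrees are less than $p$, so $\Delta$ lowers any positive $X$-degree by exactly one. Hence $K$ contains $Y^{p-2}$, then $X^{p-2}$, and then a form of each $X$-degree $0,\dots,p-2$. So $K=S$. Thus $\gamma_p(Q)=\gamma_{p+1}(Q)$, which proves the claim.

By Hall's theorem $Q$ is regular, so $(xy)^p\in x^py^p\,\mho(H')$. Every pair of elements of a group in $\mathfrak V$ is a homomorphic image of the pair $x,y$. Hence all finite groups in $\mathfrak V$ are regular, which gives (2).

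The claim also gives $\gamma_p(H)\le\mho(H)$. Lemma 2, applied to $H/\mho(\gamma_p(H))\gamma_{p+1}(H)$, now yields

$$\gamma_p(H)=\mho(\gamma_p(H))\,\gamma_{p+1}(H).$$

So every element of the abelian $p$-group $\gamma_p(H)/\gamma_{p+1}(H)$ is a $p$-th power, and this group is trivial. Hence $\gamma_p(H)=1$, which gives (3).

Conditions (2), (3), (5) and (6) are now equivalent.

### (2) and (5) ⇒ (4)

Let $R$ be a free group of $\mathfrak V$ of finite rank that maps onto $G$. It is regular and generates $\mathfrak V$. It suffices to show that $\gamma_{p+1}(R)=\mho(\gamma_p(R))=1$. Lemma 2 then embeds $R$ in $R/\mho(R)\times R/\gamma_p(R)$, and these two factors generate $\mathfrak V$. The following linearization is classical; compare [GN].

Let $L=\bigoplus L_i$, with $L_i=\gamma_i(R)/\gamma_{i+1}(R)$, be the associated Lie ring. It is metabelian, so a left-normed product of elements of $L_1$ is symmetric in all entries after the second. Linearizing (5) gives, for homogeneous $u$ and $v_1,\dots,v_{p-1}\in L_1$,

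$$\sum_{\pi\in \mathrm{Sym}(p-1)}[u,v_{\pi(1)},\dots,v_{\pi(p-1)}]=0.\tag{$**$}$$

Taking $u\in L_2$ gives $(p-1)!\,L_{p+1}=0$. Hence $L_{p+1}=0$ and $\gamma_{p+1}(R)=1$.

Now take $v_1,\dots,v_p\in L_1$. For $i\ne j$, let $c_{ij}=[v_i,v_j,\dots]$, with the remaining $v_k$ in any order, and put $c_{ii}=0$. Applying $(**)$ to $u=v_i$ and the other $p-1$ elements gives $(p-2)!\sum_kc_{ik}=0$, so $\sum_kc_{ik}=0$.

The Jacobi identity gives $c_{ij}=c_{ik}-c_{jk}$ for every $k$. Summing over $k$ yields $pc_{ij}=0$. Thus $pL_p=0$, that is, $\mho(\gamma_p(R))=1$.

### (4) ⇒ (2)

Each direct power of $G$ is a section of a group $E\times T$, where $E$ has exponent $p$ and $T$ is a $p$-group of class less than $p$. Let $x,y\in E\times T$. Since $T$ is regular, there is $z\in\mho(\langle x,y\rangle')$ such that $(xy)^p=x^py^pz$ holds in the second coordinate. In the first coordinate both sides are $1$. So $E\times T$ is regular, and so are its sections.

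This completes the proof of Theorem B. ∎

## References

[GKOR] L. Grunenfelder, T. Košir, M. Omladič and H. Radjavi, *Finite groups with submultiplicative spectra*, arXiv:1109.1916 (2011). Statements and numbering refer to this version.

[GN] N. D. Gupta and M. F. Newman, *On metabelian groups*, J. Austral. Math. Soc. 6 (1966), 362–368.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[LLR] M. Lambrou, W. E. Longstaff and H. Radjavi, *Spectral conditions and reducibility of operator semigroups*, Indiana Univ. Math. J. 41 (1992), 449–464.

[MMY] M. Mastnak, L. McNamara and Z. Yu, *Groups of matrices with approximately submultiplicative spectra*, arXiv:2410.02617 (2024).

[N] H. Neumann, *Varieties of Groups*, Springer, 1967.

[Seg] D. Segal, *Words: Notes on Verbal Width in Groups*, Cambridge University Press, 2009.

[Ser] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

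[W] P. M. Weichsel, *Regular $p$-groups and varieties*, Math. Z. 95 (1967), 223–231.
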